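\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bD}{\bar D}
\newcommand{\bZ}{\bar Z}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Y}{\Upsilon}
\newcommand{\tY}{\tilde\Upsilon}
\newcommand{\z}{\zeta}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\half}{\tfrac12}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\Large\bf N=4, d=3 nonlinear vector supermultiplets\\[2mm] and their geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We classify the off-shell $N{=}4$, $d{=}3$ supermultiplets which are defined by first-order constraints without dimensionful parameters and which reduce to $n$ vector supermultiplets upon linearization. They correspond to $3n$-dimensional manifolds with a coframe obeying one structure equation, whose torsion $\kappa$ is a field of commutative algebras. The supermultiplet is linear, and all its vectors are field strengths, exactly when $\kappa=0$. This turns out to be the case for the nonlinear electrodynamics of Bellucci, Krivonos and Shcherbakov. The essentially nonlinear supermultiplets form an infinite-dimensional family already for $n=1$. Those with covariantly constant $\kappa$ are in one-to-one correspondence with real Jordan algebras, and one of them has its scalars in $E_7/F_4$. For every supermultiplet we find the most general sigma-model action, and we give a necessary and sufficient condition for a hyper-K\"ahler sigma-model to be dual to such an action.
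\end{abstract}

\newpage\setcounter{page}{1}

\section{Introduction}
Off-shell supermultiplets with eight supercharges and finitely many auxiliary fields are scarce, and they are a valuable source of hyper-K\"ahler sigma-models. The basic example is the $N=4$, $d=3$ vector supermultiplet, the reduction of the $N=2$, $d=4$ tensor one. Its actions are dual to the Gibbons--Hawking metrics \cite{GH} and their $4n$-dimensional analogs \cite{KLR84,HKLR}. In one dimension the linear supermultiplets have many nonlinear relatives \cite{IKL,DI1,DI2}. In three or more dimensions, as far as we know, only two nonlinear supermultiplets with the content of the vector one have been worked out in detail. The first is the nonlinear multiplet of de Wit, van Holten and Van Proeyen \cite{dW}, whose scalars take values in $SU(2)$. It was used to construct hyper-K\"ahler metrics in \cite{KLR87}, and in harmonic superspace it is described by a deformation of the tensor multiplet constraint \cite{GIO}. Lindstr\"om, Kim and Ro\v{c}ek asked which sigma-models can be reached by its nonlinear duality \cite{LKR}. The second is the nonlinear electrodynamics of Bellucci, Krivonos and Shcherbakov \cite{BKS}, whose action depends on one holomorphic function and is dual to a metric of Gibbons--Hawking form.

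The aim of this paper is to find all supermultiplets of this kind, for any number $n$ of vectors, together with all their sigma-model actions. In Section 2 we first show that the supermultiplet of \cite{BKS} is the linear one in curvilinear coordinates. We then prove that the general constraints define an off-shell supermultiplet with $8n+8n$ components if and only if the scalar manifold obeys the structure equation \eqref{str}. Its torsion $\kappa$ obstructs both the linearization of the constraints and the existence of gauge potentials. In Section 3 we prove that the actions correspond to the solutions of the linear equation \eqref{mono}, and we characterize the dual hyper-K\"ahler manifolds. This answers the question of \cite{LKR} for the whole class. In Section 4 we deform the supermultiplet of \cite{BKS} by an arbitrary holomorphic function into essentially nonlinear ones, and we identify the supermultiplets with parallel torsion with Jordan algebras.

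Much of the geometry that we meet is known. For $n=1$ the scalar manifolds are the hyperCR Einstein--Weyl spaces of Gauduchon and Tod \cite{GT}, and the dual metrics belong to Calderbank's affine monopole construction \cite{Cal}. For general $n$ the scalar manifolds are among the generalized hypercomplex manifolds of Bielawski \cite{Bie} and the co-CR quaternionic manifolds of \cite{MP}. Our tools are the contour integrals of projective superspace \cite{KLR84,KLR87} and the patching arguments of twistor theory \cite{HKLR}. The contribution of this paper is the classification of the supermultiplets, of their actions and of their duals. All statements are local, and all functions of the scalars are taken to be real analytic.

\section{N=4, d=3 nonlinear vector supermultiplets}
In this Section we find the admissible constraints and determine the components which they leave.

We use the spinor derivatives of \cite{BKS}, with $\{D^i_\alpha,\bD_{j\beta}\}=i\delta^i_j\partial_{\alpha\beta}$. Let us lower the $SU(2)$ index and write $A=(i,\alpha)=1,\dots,4$. Then $\{D_A,\bD_B\}$ is antisymmetric in $A,B$. We put
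\be
D^+_A=\bD_A-\z D_A,\qquad D^-_A=\partial_\z D^+_A=-D_A,\qquad \z\in\mathbf{C},
\ee
so that the four operators $D^+_A$ anticommute for every $\z$. The linear vector supermultiplet is a real triplet of superfields $X^a$ obeying
\be\label{lin}
\chi_a(\z)\,D^+_AX^a=0,\qquad \chi(\z)=\big(-i(1-\z^2),\;1+\z^2,\;-2i\z\big).
\ee
Here $\chi\cdot\chi=0$ and $\chi\times\partial_\z\chi=2\chi$. It contains three scalars, eight fermions, three auxiliary fields and a vector, which is restricted only by the Bianchi identity.

Our starting point is a relation between \eqref{lin} and the constraints of \cite{BKS},
\be\label{bks}
\bD_AZ=ZD_AZ,\qquad D_A\bZ=-\bZ\bD_A\bZ,\qquad D^\alpha_iD_{j\alpha}Z+\bD^\alpha_i\bD_{j\alpha}\bZ=0 .
\ee
The third scalar of that supermultiplet is the first component of a real superfield $\Phi$, defined up to a constant by
\be\label{Phi}
D_A\Phi=\Gamma_A\equiv\bD_A\bZ,\qquad \bD_A\Phi=\bar\Gamma_A\equiv-D_AZ .
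\ee
These equations are solvable. Indeed, $D_{(A}\Gamma_{B)}=\half\bD_{(A}\bD_{B)}\bZ^2=0$, and likewise $\bD_{(A}\bar\Gamma_{B)}=0$. The mixed combination is $D_A\bar\Gamma_B+\bD_B\Gamma_A=-D_AD_BZ-\bD_A\bD_B\bZ$. Its part symmetric in $i,j$ vanishes by the last constraint in \eqref{bks}, and the rest defines a vector component $\Gamma_{\alpha\beta}$. So the spinor--spinor components of $d\Gamma$ vanish, and the Bianchi identities remove the other ones.

Now define
\be\label{map}
\chi_aX^a=-2i\,e^\Phi(\z-Z)(1+\z\bZ),\quad\text{i.e.}\quad X^1+iX^2=-2Ze^\Phi,\quad X^3=e^\Phi(1-Z\bZ).
\ee
The equations \eqref{bks}, \eqref{Phi} give
\be
D^+_AZ=(Z-\z)D_AZ,\qquad D^+_A\bZ=(1+\z\bZ)\bD_A\bZ,\qquad D^+_A\Phi=-D_AZ-\z\bD_A\bZ ,
\ee
and hence $D^+_A\log(\chi_aX^a)=0$. Conversely, let $X^a$ obey \eqref{lin}. Evaluating \eqref{lin} at the roots $\z=Z$ and $\z=-1/\bZ$ we get the first two constraints \eqref{bks}. What remains of \eqref{lin} is \eqref{Phi}, whose integrability condition is the third constraint. The map \eqref{map} is a diffeomorphism onto $\mathbf{R}^3$ with a half-line removed. Thus \emph{the supermultiplet of \cite{BKS} is equivalent off shell to the linear one}. In $d=1$ it was noticed in \cite{IKL} that the nonlinear chiral supermultiplet can be built from the tensor one (see also \cite{DI1}).

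We therefore need a notion of nonlinearity which does not depend on coordinates. Let $\phi^m$, $m=1,\dots,3n$, be dimensionless real superfields with values in a manifold $\cM$. We consider first-order constraints without dimensionful constants, that is, constraints linear in $D_A\phi$, $\bD_A\phi$ with $\phi$-dependent coefficients. We require that their linearization around each constant background be equivalent to $n$ copies of \eqref{lin} by a linear change of variables. Such constraints read
\be\label{con}
\chi_a(\z)\,e^{Ia}_m(\phi)\,D^+_A\phi^m=0\quad\text{for all }\z,\qquad I=1,\dots,n,
\ee
where $e^{Ia}=e^{Ia}_md\phi^m$ is a real coframe on $\cM$. We usually suppress the index $I$ and write
\be
e^{++}=\chi_ae^a,\qquad e^{+-}=\half\partial_\z e^{++},\qquad e^{--}=\partial_\z e^{+-}.
\ee
The constraints fix $\ker e^{++}$ for each $\z$. A matrix which is holomorphic on the whole $\z$-sphere is constant, so they fix the coframe up to $e^{Ia}\to g^I{}_J(\phi)e^{Ja}$. Supermultiplets related by a change of coordinates on $\cM$ are regarded as equivalent.

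It is convenient to contract the spinor indices with constant odd parameters $\eta^A,\xi^A$. Then $D^\pm_\eta=\eta^AD^\pm_A$ are even vector fields on superspace, with
\be
[D^+_\eta,D^+_\xi]=[D^-_\eta,D^-_\xi]=0,\qquad [D^+_\eta,D^-_\xi]=2P_{\eta\xi},
\ee
where $P_{\eta\xi}=P_{\xi\eta}$ is a combination of the space-time derivatives $\partial_\mu$. We pull back all forms from $\cM$ to superspace. The constraints say that $e^{++}(D^+_\eta)=0$. Differentiating this in $\z$ we get
\be\label{psi}
\begin{array}{lll}
e^{++}(D^+_\eta)=0, & e^{+-}(D^+_\eta)=\psi^+_\eta, & e^{--}(D^+_\eta)=2\psi^-_\eta,\\[1mm]
e^{++}(D^-_\eta)=-2\psi^+_\eta,\quad & e^{+-}(D^-_\eta)=-\psi^-_\eta,\quad & e^{--}(D^-_\eta)=0 .
\end{array}
\ee
Here $\psi^+_\eta=\eta^A\psi^+_A$ is linear in $\z$ and $\psi^-=\partial_\z\psi^+$, so there are $8n$ fermions.

The fermions must be free to take any values at a point. Since the $D^+$ commute, \eqref{con} implies $de^{++}(D^+_\eta,D^+_\xi)=0$. By \eqref{psi}, $D^+_\eta\phi$ and $D^+_\xi\phi$ are arbitrary vectors in $\ker e^{++}$. Hence we must have
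\be\label{frob}
de^{++}\big|_{\ker e^{++}}=0\quad\text{for all }\z ,
\ee
which says that each distribution $\ker e^{++}$ is integrable. To solve this condition, expand
\be
de^{Ka}=\half\big(S^{Kad}_{IJ}\,\ep^{dbc}+T^{Ka}_{IJ,bc}\big)\,e^{Ib}\wedge e^{Jc},
\ee
where $S$ is symmetric in $I,J$, while $T$ is antisymmetric in $I,J$ and symmetric in $b,c$. Evaluate \eqref{frob} on two vectors with components $u^Ix^a$ and $v^Iy^a$, where $x,y\perp\chi$. For $u=v$ we use $x\times y\propto\chi$ and find $\chi_aS^{ad}\chi_d=0$ for all null $\chi$. Therefore $S^{ad}=\kappa\,\delta^{ad}+\ep^{adf}s_f$. For $x=y$ we find $\chi_aT^a_{bc}x^bx^c=0$. The two null vectors orthogonal to a generic $x$ span $x^\perp$, so $T^a_{bc}x^bx^c=x^a\,r_bx^b$. The terms with $s$ and $r$ combine into $-\omega^K{}_J\wedge e^{Ja}$. They fix the parts of the coefficient of $e^{Ib}$ in $\omega^K{}_J$ which are symmetric and antisymmetric in $I,J$, respectively. So \eqref{frob} implies
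\be\label{str}
\boxed{\;\na e^{Ia}\equiv de^{Ia}+\omega^I{}_J\wedge e^{Ja}=\half\,\kappa^I_{JK}\,\ep^{abc}\,e^{Jb}\wedge e^{Kc},\qquad \kappa^I_{JK}=\kappa^I_{KJ},\;}
\ee
with unique $\omega$ and $\kappa$. By uniqueness, $\omega$ is a $GL(n,\mathbf{R})$ connection and $\kappa$ is a tensor. We regard $\kappa$ as a product and write $(\alpha\circ\beta)^I=\kappa^I_{JK}\alpha^J\wedge\beta^K$ for forms of any degree, including functions. Then \eqref{str} is equivalent to
\be\label{str2}
\na e^{++}=e^{++}\circ e^{+-},\qquad \na e^{+-}=\half\,e^{++}\circ e^{--},\qquad \na e^{--}=e^{+-}\circ e^{--},
\ee
which in turn implies \eqref{frob}. For $n=1$, \eqref{str} is the equation of Gauduchon and Tod \cite{GT}.

Let us turn to the components. We write $\na^\pm_\eta$ and $\na_P$ for the covariant derivatives along $D^\pm_\eta$ and $P$, and put $p^a=e^a(P)$, $p^{++}=e^{++}(P)$, and so on. Evaluating the first equation \eqref{str2} on $(D^+_\eta,D^-_\xi)$ and differentiating in $\z$, we obtain
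\be\label{Dpsi}
\begin{aligned}
\na^+_\eta\psi^+_\xi&=-p^{++}_{\eta\xi}-\psi^+_\eta\circ\psi^+_\xi, &
\na^+_\eta\psi^-_\xi&=V_{\eta\xi}-p^{+-}_{\eta\xi}-\psi^-_\eta\circ\psi^+_\xi,\\
\na^-_\eta\psi^-_\xi&=-p^{--}_{\eta\xi}-\psi^-_\eta\circ\psi^-_\xi,\qquad &
\na^-_\eta\psi^+_\xi&=-V_{\eta\xi}-p^{+-}_{\eta\xi}-\psi^+_\eta\circ\psi^-_\xi ,
\end{aligned}
\ee
which also defines the $\z$-independent field $V_{\eta\xi}$. The last equation \eqref{str2}, evaluated on $(D^+_\eta,D^+_\xi)$, gives $V_{\eta\xi}=V_{\xi\eta}$. So $V$ is an antisymmetric $4\times4$ matrix, or a six-vector. It consists of a space-time vector $V_\mu$ and a triplet $B_r$, and in the same normalization $P$ is the six-vector $(\partial_\mu,0)$.

From now on we put $\xi=\eta$ and drop these labels. The product of two six-vectors is then their scalar product, of signature $(-+++++)$, times a fixed multiple of $\eta^1\eta^2\eta^3\eta^4$, which we omit. Evaluating \eqref{str2} on $(D^\pm,P)$ we get
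\be\label{Dp}
\begin{aligned}
\na^+p^{+-}&=\na_P\psi^+-p^{++}\circ\psi^-, &
\na^-p^{++}&=-2\na_P\psi^+-2p^{+-}\circ\psi^++p^{++}\circ\psi^-,\\
\na^-p^{+-}&=-\na_P\psi^--p^{--}\circ\psi^+,\quad &
\na^+p^{--}&=2\na_P\psi^--2p^{+-}\circ\psi^-+p^{--}\circ\psi^+ .
\end{aligned}
\ee
Next we apply $[\na^+,\na^-]=2\na_P+\text{curvature}$ to $\psi^\pm$. The curvature of $\omega$ and the derivatives of $\kappa$ contribute only to the terms cubic in fermions. Up to such terms, \eqref{Dpsi} and \eqref{Dp} give
\be\label{DV}
\begin{aligned}
\na^+V&=-5\na_P\psi^+-3V\circ\psi^++3\,(p^{++}\circ\psi^--p^{+-}\circ\psi^+),\\
\na^-V&=-5\na_P\psi^--3V\circ\psi^-+3\,(p^{+-}\circ\psi^--p^{--}\circ\psi^+).
\end{aligned}
\ee
Finally we apply the same commutator to $V$. Since $p^{++}\circ p^{--}-p^{+-}\circ p^{+-}=p^a\circ p^a$, at vanishing fermions we find $-10\na_PV-6V\circ V+6\,p^a\circ p^a=2\na_PV$. So every solution of \eqref{con} obeys
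\be\label{C}
C^I\equiv2\na_\mu V^{I\mu}+\kappa^I_{JK}\big(V^J_\mu V^{K\mu}+B^J_rB^K_r-e^{Ja}_\mu e^{Ka\,\mu}\big)+\text{fermions}=0,
\ee
where $e^{Ia}_\mu=e^{Ia}_m\partial_\mu\phi^m$.

We now prove, to all orders in the fermions, that there are no further conditions. Complexify $\cM$ near a point $\phi_0$. For every finite $\z$ the leaves of $\ker e^{++}$ are transverse to an $n$-dimensional submanifold through $\phi_0$ on whose tangent space at $\phi_0$ the forms $e^{+-}|_{\z=0}$ and $e^{--}$ vanish. Labelling the leaves by their intersections with it, we get holomorphic functions $\Y^I(\phi,\z)$ for $|\z|\le2$. In the same way we get $\tY^I(\phi,\z)$ for $|\z|\ge\half$, including $\z=\infty$. They obey
\be\label{Y}
d\Y=M\,e^{++},\qquad d\tY=\z^{-2}\tilde M\,e^{++},\qquad \tY=f(\Y,\z)\quad\text{for }\half\le|\z|\le2 ,
\ee
with invertible matrices $M,\tilde M$, so that $\partial f/\partial\Y=\z^{-2}\tilde MM^{-1}$. We normalize them by $\Y=0$ and $M=1$ at $\phi_0$.

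A solution of \eqref{con} gives a pair of superfields $\Y,\tY$ which are holomorphic in the two discs, are annihilated by $D^+_A$, and are related by $f$. Conversely, take any such pair whose first components are $\Y(\phi(x),\z)$ and $\tY(\phi(x),\z)$ for some field $\phi(x)$. It comes from a unique superfield $\phi$, which is built order by order in the odd coordinates. Indeed, the discrepancy at the next order obeys $M^{-1}\delta\Y=\z^2\tilde M^{-1}\delta\tY$. It is therefore a quadratic polynomial in $\z$, and equals $e^{++}(\delta\phi)$ for a unique $\delta\phi$. This superfield obeys \eqref{con} because $D^+_A\Y=0$.

Like chiral superfields, $\Y$ and $\tY$ are specified by the arbitrary components $\Y_k=(D^-)^k\Y|$ and $\tY_k=\bD^k\tY|$, $k=0,\dots,4$, each antisymmetric in $k$ spinor indices. On these superfields $\bD_A=-\z D^-_A$. Hence the components of the equation $\tY=f(\Y,\z)$ are
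\be\label{cousin}
\tilde M^{-1}\tY_k-(-\z)^{k-2}M^{-1}\Y_k=\Sigma_k(\z),\qquad k=1,\dots,4,
\ee
where $\Sigma_k$ is built from the lower components and their space-time derivatives, and $\Sigma_1=0$. The first term contains arbitrary powers $\z^j$ with $j\le0$, and the second one arbitrary powers with $j\ge k-2$. Expanding $\Sigma_k$ in a Laurent series, we solve \eqref{cousin} successively:
\begin{itemize}
\item For $k=1$ two coefficients are free. They are the fermions, $M^{-1}\Y_1=-2\psi^+$.
\item For $k=2$ one coefficient is free. By \eqref{Dpsi} it is $2V$, shifted by lower components.
\item For $k=3$ there is exactly one solution.
\item For $k=4$ a solution exists, and is unique, if and only if the coefficient of $\z^1$ in $\Sigma_4$ vanishes.
\end{itemize}
So $\phi,\psi,V$ determine the superfield, and they are subject to exactly $n$ local equations.

These equations have dimension two. They are therefore linear in $\partial V$ and $\partial\partial\phi$, with coefficients depending only on $\phi$. The coefficients can be read off from the linearized problem, where the equations are the Bianchi identities. Thus, after multiplication by an invertible matrix, the equations take the form $2\partial_\mu V^{I\mu}+\dots=0$, with no derivatives of $V$ in the omitted terms. They can be solved for $\partial_0V^{I0}$ with all other data arbitrary. Any consequence of the constraints which has the same form must then coincide with them, so they are the equations \eqref{C}. Complex conjugation preserves \eqref{con}, and by uniqueness real data give a real superfield. The supersymmetry algebra closes because the fields are the components of a superfield.

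We have arrived at the classification. \emph{The constraints \eqref{con} define an off-shell supermultiplet with the content of $n$ vector supermultiplets if and only if the coframe obeys \eqref{str}. The components $\phi^m,\psi^I,B^I_r,V^I_\mu$ are then restricted only by \eqref{C}.} Here ``off shell'' has the same meaning as for the multiplet of \cite{dW}: the equation \eqref{C} removes one component of each vector, which leaves $8n+8n$ components.

It remains to see when the nonlinearity can be removed. Let $R=d\omega+\omega\wedge\omega$. If $\kappa=0$, then $R\wedge e^a=0$ for $a=1,2,3$. Each term of the two-form $R$ must then contain a factor $e^{Ia}$ for each of the three values of $a$, so $R=0$. In the gauge $\omega=0$ we have $e^{Ia}=dX^{Ia}$, which is \eqref{lin}. Conversely, \eqref{lin} has $\kappa=0$, and $\kappa$ is a tensor.

Next, suppose that a combination $s_I(\phi)C^I$ is a total divergence, so that it can be solved by a gauge potential. Varying its bosonic part with respect to $V$ gives $\na s_I=0$ and $s_K\kappa^K_{IJ}=0$. Then $d(s_Ie^{Ia})=0$, so $s_Ie^{Ia}$ is the differential of a linear supermultiplet, and $s_IC^I=0$ is its Bianchi identity. Thus \emph{the supermultiplet is equivalent to the linear one if and only if $\kappa=0$, and this is also the only case in which all $n$ equations \eqref{C} are Bianchi identities}. In particular, the linearizability of \eqref{bks} was unavoidable, because its vector is a field strength.

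\section{The Action}
The functions \eqref{Y} let us write actions for any of our supermultiplets. Take a function $\cL(\Y,\z)$ which is holomorphic near $|\z|=1$ and put
\be\label{act}
S=\int d^3x\oint\,(D^-)^4\cL(\Y,\z)\big|,\qquad \oint\equiv\oint_{|\z|=1}\frac{d\z}{2\pi i}.
\ee
The invariance follows as in \cite{KLR84}. We have $D^+_A\cL=0$ and $(D^-)^5=0$, so the variation of the integrand is a total derivative. The real part of \eqref{act} is invariant as well.

Let us compute the bosonic part. Write $d\cL=\lambda_Ie^{I++}$, where $d$ acts at fixed $\z$. From $d^2\cL=0$, \eqref{str2} and Cartan's lemma,
\be\label{dl}
\na\lambda_I=w_{IJ}\,e^{J++}+\lambda_K\kappa^K_{IJ}\,e^{J+-},\qquad w_{IJ}=w_{JI}.
\ee
Put $Q=\na^-$. Then $Q\cL=-2\lambda(\psi^+)$ and $(Q\lambda)(u)=-2w(\psi^+,u)-\lambda(\psi^-\circ u)$. By \eqref{Dpsi}--\eqref{DV}, up to cubic terms in the fermions,
\be
Q^2\psi^+=6\na_P\psi^-+(4V-2p^{+-})\circ\psi^-+5p^{--}\circ\psi^+ .
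\ee
At vanishing fermions we therefore have
\be
\begin{aligned}
&Q\psi^+=-V-p^{+-},\qquad Q^3\psi^+=-6\na_Pp^{--}-(9V+3p^{+-})\circ p^{--},\\
&(Q^2\lambda)(u)=2w(V+p^{+-},u)+\lambda(p^{--}\circ u).
\end{aligned}
\ee
Inserting this into $Q^4\cL=-2\lambda(Q^3\psi^+)-6(Q^2\lambda)(Q\psi^+)$, we find
\be
\tfrac1{12}\,Q^4\cL=w(V+p^{+-},V+p^{+-})+\lambda\big(\na_Pp^{--}+2V\circ p^{--}+p^{+-}\circ p^{--}\big).
\ee
We normalize $(D^-)^4$ to be $Q^4/12$ and integrate by parts with the help of \eqref{dl}. The result is
\be\label{bos}
S_{\rm bos}=\int d^3x\,\Big[W_{IJ}\big(V^I_\mu V^{J\mu}+B^I_rB^J_r-e^{Ia}_\mu e^{Ja\,\mu}\big)+2V^{I\mu}A_{Im}\partial_\mu\phi^m\Big],
\ee
where the symmetric matrix $W$ and the one-forms $A_I$ are
\be\label{WA}
W_{IJ}=\oint w_{IJ},\qquad A_I=\oint\big(w_{IJ}\,e^{J+-}+\lambda_K\kappa^K_{IJ}\,e^{J--}\big).
\ee
For example, $\cL=\Y^I\Y^I/2\z$ gives $W_{IJ}(\phi_0)=\delta_{IJ}$. So every supermultiplet has actions with positive kinetic terms.

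To see which pairs $(W,A)$ occur, introduce the two-forms
\be\label{Om0}
\Omega_0^a=A_I\wedge e^{Ia}-\half\,\ep^{abc}\,W_{IJ}\,e^{Ib}\wedge e^{Jc},\qquad
\chi_a\Omega^a_0=(A_I+W_{IJ}e^{J+-})\wedge e^{I++}.
\ee
They determine $W$ and $A$, by the same algebra which fixed $\kappa$ and $\omega$. Let $\rho_I(\z_0)=\oint\lambda_I/(\z_0-\z)$ for $|\z_0|\neq1$, and mark the forms taken at $\z_0$ by a subscript $0$. From \eqref{str2} and \eqref{dl},
\be
d(\rho_Ie_0^{I++})=\oint\frac{w_{IJ}(e^{J++}-e_0^{J++})+\lambda_K\kappa^K_{IJ}(e^{J+-}-e_0^{J+-})}{\z_0-\z}\wedge e_0^{I++},
\ee
where we also used $w_{IJ}e_0^{J++}\wedge e_0^{I++}=0$. Now $e^{++}-e_0^{++}=(\z-\z_0)(e^{+-}+e_0^{+-})$ and $e^{+-}-e^{+-}_0=(\z-\z_0)e^{--}$. Hence
\be\label{exact}
\chi_a(\z_0)\,\Omega_0^a=-d(\rho_Ie_0^{I++}),
\ee
and the pair \eqref{WA} obeys the linear equation
\be\label{mono}
\boxed{\;d\Big(A_I\wedge e^{Ia}-\half\,\ep^{abc}\,W_{IJ}\,e^{Ib}\wedge e^{Jc}\Big)=0,\qquad a=1,2,3.\;}
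\ee
It has the trivial solutions $W_{IJ}=s_K\kappa^K_{IJ}$, $A_I=-\na s_I$, with $\Omega_0^a=-d(s_Ie^{Ia})$ and arbitrary $s_I(\phi)$. These correspond to adding the vanishing term $\int s_IC^I$ to the action.

Conversely, let $(W,A)$ solve \eqref{mono}. The two-form $\chi_a\Omega_0^a$ is closed and vanishes on the leaves of $\ker e^{++}$. Apply the Poincar\'e lemma first along the leaves and then in the variables $\Y$. This gives $\chi_a\Omega_0^a=-d(\sigma_Ie^{I++})$, with $\sigma$ holomorphic for $|\z|<2$. In the other disc we get a function $\tilde\sigma$ with the same property, regular at $\z=\infty$. On the overlap, $(\tilde\sigma-\sigma)_Ie^{I++}$ is closed and so equals $d\cL$ for a function $\cL(\Y,\z)$. The function $\rho$ built from this $\cL$ has the same jump $\lambda=\tilde\sigma-\sigma$ across the unit circle. By Liouville's theorem, $\sigma-\rho$ inside and $\tilde\sigma-\rho$ outside are one $\z$-independent function $s(\phi)$. By \eqref{exact}, the pair $(W,A)$ differs from \eqref{WA} by a trivial solution. So \emph{every solution of \eqref{mono} comes from an invariant action \eqref{act}}. For a real solution we take the real part of this action.

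Let us now dualize the vectors. We add $\int t_IC^I$ to the action and treat $V$ as unconstrained. In \eqref{bos} this amounts to the replacement
\be\label{WT}
W_{IJ}\to\cW_{IJ}=W_{IJ}+t_K\kappa^K_{IJ},\qquad A_I\to\Theta_I=A_I-\na t_I .
\ee
We work where $\cW$ is invertible, with inverse $\cW^{IJ}$. (For the multiplet of \cite{dW} the first-order action is known to have a second branch \cite{LKR}, which we do not consider.) The bosonic equations of motion are $B=0$ and $V^I_\mu=-\vartheta^I(\partial_\mu)$, where $\vartheta^I=\cW^{IJ}\Theta_J$. We obtain a sigma-model for the $4n$ scalars $(\phi^m,t_I)$, with the metric and two-forms
\be\label{HK}
G=\cW_{IJ}\,e^{Ia}e^{Ja}+\cW^{IJ}\,\Theta_I\Theta_J,\qquad
\Omega^a=\Theta_I\wedge e^{Ia}-\half\,\ep^{abc}\,\cW_{IJ}\,e^{Ib}\wedge e^{Jc}.
\ee
Diagonalizing $\cW$ at a point shows that this is an almost hyper-Hermitian structure. By \eqref{str},
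\be\label{OO}
\Omega^a=\Omega_0^a-d(t_Ie^{Ia}).
\ee
So the $\Omega^a$ are closed exactly when \eqref{mono} holds. An almost hyper-Hermitian structure with three closed forms is hyper-K\"ahler \cite{Hit}. For $\kappa=0$ the metric \eqref{HK} is that of \cite{GH,HKLR}. For $\kappa\neq0$ it depends on the $t_I$, and the shifts of these scalars are no longer all isometries.

We can now show that no action has been missed. Take any Lorentz invariant supersymmetric action whose Lagrangian has dimension two. Up to a total derivative, its bosonic part is
\be
-g_{mn}\partial_\mu\phi^m\partial^\mu\phi^n+W_{IJ}V^I_\mu V^{J\mu}+2V^{I\mu}A_{Im}\partial_\mu\phi^m+(\text{a quadratic form in }B),
\ee
with so far unrelated $g$, $W$ and $A$. We claim that $g=W_{IJ}e^{Ia}e^{Ja}$ and that \eqref{mono} holds. Both claims are linear in the action. We may therefore add a large multiple of the positive action found above, and assume that all kinetic and auxiliary terms are nondegenerate near $\phi_0$, $t=0$.

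For unconstrained $V$, the variation of the Lagrangian is a total derivative plus a combination of the $C^I$, and the variation of $C^I$ is also such a combination. On dimensional grounds the coefficients are linear in the fermions. So the action with $\int t_IC^I$ added is invariant for a suitable $\delta t_I$, linear in the fermions. The algebra closes on $t$ on shell, because the equation of $V$ expresses $\partial_\mu t$ through $t$ and the other fields. Eliminating $V$ and $B$, we get an $N=4$ sigma-model with the metric
\be
G=g+t_K\kappa^K_{IJ}e^{Ia}e^{Ja}+\cW^{IJ}\Theta_I\Theta_J .
\ee
In a rigidly supersymmetric sigma-model, the complex structures which enter the transformation laws are Hermitian and covariantly constant (\cite{AGF}; for $d=3$ see Section 3 of \cite{dWTN}). We read them off from \eqref{Dpsi}. At vanishing fermions, $\na^+\psi^+=-e^{++}(P)$ and $\na^+\psi^-=-(\vartheta+e^{+-})(P)$. So the $(1,0)$-forms of the complex structure labelled by $\z$ are $e^{I++}$ and $\vartheta^I+e^{I+-}$, and the quaternions act in the standard way on each quadruple $(\vartheta^I,e^{Ia})$. The inverse metric has $G^{-1}(\vartheta^I,\vartheta^J)=\cW^{IJ}$ and $G^{-1}(\vartheta^I,e^{Ja})=0$. Hermiticity then forces $G^{-1}(e^{Ia},e^{Jb})=\delta^{ab}\cW^{IJ}$. Hence the metric and the K\"ahler forms are those of \eqref{HK}, and the closure of these forms is \eqref{mono}. Thus, \emph{after elimination of the auxiliary fields $B$, the bosonic part of the most general two-derivative action is \eqref{bos}, with $(W,A)$ an arbitrary solution of \eqref{mono}}.

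For $n=1$ and $\kappa=0$, equation \eqref{mono} is $dA=*dW$, so $W$ is any harmonic function of $X^a$. Up to signs, the $X^a$ of \eqref{map} are the Gibbons--Hawking coordinates found in \cite{BKS}. The potential obtained there is $e^{-2\Phi}$ times a function of $Z,\bZ$, so it is homogeneous of degree $-2$ in $X^a$. The chiral actions of \cite{BKS} thus form only a subfamily. They miss, for instance, the free Maxwell action $W=1$ and the Taub--NUT model.

Finally, we determine which sigma-models arise in this way. By \eqref{OO}, the vector fields $k^I=\partial/\partial t_I$ obey $\iota_{k^I}\Omega^a=-e^{Ia}$. Writing $\pounds$ for the Lie derivative, we get
\be\label{crit}
\Omega^a(k^I,k^J)=0,\qquad \iota_{k^J}\pounds_{k^I}\Omega^a=0 .
\ee
Conversely, let a hyper-K\"ahler manifold of dimension $4n$ have $n$ pointwise independent vector fields obeying \eqref{crit}. Define $e^{Ia}=-\iota_{k^I}\Omega^a$. The conditions say that $\iota_{k^J}e^{Ia}=0$ and $\pounds_{k^J}e^{Ia}=0$. Hence
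\be
\iota_{[k^I,k^J]}\Omega^a=-\pounds_{k^I}e^{Ja}-\iota_{k^J}\pounds_{k^I}\Omega^a=0,
\ee
so $k^I=\partial/\partial t_I$ in suitable coordinates. The forms $e^{Ia}$ descend to the space $\cM$ of orbits. By the first condition \eqref{crit}, the $k^I$ and their images under the three complex structures span four mutually orthogonal subspaces. So the $e^{Ia}$ form a coframe on $\cM$. After a common change of sign of the $\Omega^a$, if needed, $G$ and $\Omega^a$ take the form \eqref{HK}, with $\cW^{IJ}=G(k^I,k^J)$ and $\Theta_I=-\cW_{IJ}G(k^J,\cdot)$.

In particular $\chi_a\Omega^a=\beta_J\wedge e^{J++}$ for some one-forms $\beta_J$. Therefore
\be
de^{I++}=-\pounds_{k^I}(\chi_a\Omega^a)=-(\pounds_{k^I}\beta_J)\wedge e^{J++},
\ee
which gives \eqref{frob} and thus \eqref{str}. The forms $\Omega^a+d(t_Ie^{Ia})$ are closed and are annihilated by $\iota_{k^I}$, so they too descend to $\cM$. They have the form \eqref{Om0}, with $W=\cW-t_K\kappa^K$ and $A=\Theta+\na t$, and so this pair solves \eqref{mono}. Thus \emph{a hyper-K\"ahler sigma-model is locally dual to a nonlinear vector supermultiplet if and only if it has $n$ independent vector fields obeying \eqref{crit}}. Linear supermultiplets require the stronger condition $\pounds_{k^I}\Omega^a=0$ \cite{HKLR}.

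\section{Examples}
Our first family keeps the nonlinear chirality constraints of \cite{BKS} and changes the third scalar. Let $\nu^a$ be the unit vector with $\nu^1+i\nu^2=-2Z/(1+Z\bZ)$ and $\nu^3=(1-Z\bZ)/(1+Z\bZ)$. For a holomorphic function $h(Z)$ and a real coordinate $r$, put
\be\label{eh}
e^a=\nu^a\,dr-(r+h)\,\partial_Z\nu^a\,dZ-(r+\bar h)\,\partial_{\bZ}\nu^a\,d\bZ .
\ee
This is a coframe on the hyperCR Toda space of Calderbank and Tod \cite{CT}. Its differential is
\be
de^a=-2\,dr\wedge d\nu^a-2(h-\bar h)\,\nu^a\,\frac{dZ\wedge d\bZ}{(1+Z\bZ)^2}.
\ee
By rotational covariance it is enough to check \eqref{str} at $Z=0$, where $e^1+ie^2=2(r+h)dZ$ and $e^3=dr$. It holds with
\be
\omega=-2\,{\rm Re}\frac{1}{r+h}\;dr,\qquad \kappa=2\,{\rm Im}\frac1{r+h}.
\ee
The constraints \eqref{con} become the first two equations \eqref{bks}, together with
\be\label{hcon}
(1+Z\bZ)\,D^+_Ar=(r+h)(1+\z\bZ)\,D_AZ+(r+\bar h)(\z-Z)\,\bD_A\bZ .
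\ee
For $h=0$ this is the supermultiplet of \cite{BKS}, with $1/r=e^\Phi(1+Z\bZ)$. For $h=i$ the rescaled forms $\kappa e^a$ have zero connection and are the Maurer--Cartan forms of $SU(2)$, so we get the multiplet of \cite{dW}. For nonconstant $h$ the curvature
\be
d\omega=2\,{\rm Re}\Big(\frac{h'\,dZ}{(r+h)^2}\Big)\wedge dr
\ee
does not vanish, and the supermultiplet is equivalent to neither of them.

Different functions $h$ give essentially different supermultiplets. Take $h(0)=i$ and the base point $Z=r=0$. There $\kappa\ne0$, so the coframe $\kappa e^a$ is canonical. The components of $d\omega$ and their iterated derivatives along the dual frame are therefore invariants. The invariants with $k-1$ derivatives contain $h^{(k)}(0)$ with a nonzero coefficient, and otherwise only lower derivatives of $h$. So they determine the Taylor series of $h$. Moving the base point accounts for only three parameters. Hence \emph{\eqref{hcon} is an infinite-dimensional family of inequivalent supermultiplets}.

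For $n>1$ the product $\circ$ becomes important. Let us find all supermultiplets with $\na\kappa=0$. Write $L_u$ for the operator $v\mapsto u\circ v$. The covariant differential of \eqref{str} is
\be
R\wedge e^a=\ep^{abc}\,\na e^b\circ e^c=e^c\circ(e^c\circ e^a).
\ee
As we saw in Section 2, the three forms $R\wedge e^a$ determine $R$. Therefore
\be\label{R}
R=L_{e^c}\wedge L_{e^c}.
\ee
Evaluate the identity $\na R=0$ on three vectors $Y_1,Y_2,Y_3$ with $e^a(Y_b)=\delta^a_b\,u$. Using \eqref{str} we find $3[L_{u\circ u},L_u]=0$. This is the Jordan identity, so $\circ$ defines a real Jordan algebra $J$ of dimension $n$.

Conversely, let $J$ be any finite-dimensional real Jordan algebra. Let $\mathfrak h$ be its Lie algebra of inner derivations, spanned by the operators $[L_u,L_v]$. By a theorem of Tits \cite{Tits}, the space $\mathfrak g=\mathfrak h\oplus(su(2)\otimes J)$ is a Lie algebra, with $\mathfrak h$ acting on the factor $J$ and
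\be
[\tau_a\otimes u,\tau_b\otimes v]=-\ep_{abc}\,\tau_c\otimes(u\circ v)-\delta_{ab}\,[L_u,L_v].
\ee
The Maurer--Cartan equations for $\omega+\tau_a\otimes e^a$ are exactly \eqref{str} and \eqref{R}. So the local coset $\cM$ of $\mathfrak g$ by $\mathfrak h$ carries a supermultiplet. It has $\na\kappa=0$, because $\omega$ takes values in the derivations of $J$. It is also the only one with the algebra $J$. Indeed, by \eqref{R} and the Ambrose--Singer theorem any such supermultiplet has holonomy algebra $\mathfrak h$, and on the holonomy bundle its forms obey the same Maurer--Cartan equations. Thus \emph{the supermultiplets with $\na\kappa=0$ are in one-to-one correspondence with the finite-dimensional real Jordan algebras}.

The zero product gives the linear supermultiplets. The two-dimensional algebra whose only nonzero product is $u_1\circ u_1=u_2$ gives one gauge field, together with a second vector whose divergence is proportional to the free Lagrangian of the first supermultiplet. For the simple Euclidean Jordan algebras, $\mathfrak g$ is the compact form of the conformal algebra of $J$, and we get the following list.
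\begin{center}
\begin{tabular}{lcl}
$J$ & $n$ & $\cM$ (locally)\\ \hline
$\mathbf{R}$ & $1$ & $SU(2)$\\
spin factor & $n\ge3$ & $SO(n+2)/SO(n-1)$\\
${\rm Herm}(m,\mathbf{R})$ & $m(m+1)/2$ & $Sp(m)/SO(m)$\\
${\rm Herm}(m,\mathbf{C})$ & $m^2$ & $SU(2m)/SU(m)$\\
${\rm Herm}(m,\mathbf{H})$ & $m(2m-1)$ & $SO(4m)/Sp(m)$\\
${\rm Herm}(3,\mathbf{O})$ & $27$ & $E_7/F_4$
\end{tabular}
\end{center}
The first line is the multiplet of \cite{dW}. In every case $\mathfrak g$ acts off shell and commutes with supersymmetry.

As in \cite{KLR87,LKR}, even $W=A=0$ leads to a nontrivial dual model. Write $t(u)={\rm tr}(q\circ u)$ with $q\in J$. Then \eqref{HK} becomes
\be\label{JHK}
G={\rm tr}\big(e^a\circ L_qe^a\big)+{\rm tr}\big(\na q\circ L_q^{-1}\na q\big),
\ee
where the one-forms are multiplied symmetrically. The operator $L_q$ is positive when $q$ lies in the open cone of squares of $J$ \cite{FK}. There \eqref{JHK} is a $\mathfrak g$-invariant hyper-K\"ahler metric, of dimension $108$ in the case of $E_7$. Its complex moment map takes values in a nilpotent orbit, and hyper-K\"ahler metrics on such orbits are known \cite{Kr}. We therefore claim novelty only for the supermultiplets, and not for these metrics.

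\section{Conclusion}
We have classified the first-order nonlinear deformations of $n$ vector supermultiplets of $N=4$, $d=3$ supersymmetry which contain no dimensionful parameters. The supermultiplets are the solutions of \eqref{str}, their sigma-model actions are the solutions of \eqref{mono}, and their duals are the hyper-K\"ahler manifolds obeying \eqref{crit}. The two previously studied examples are the members $h=0$ and $h=i$ of the family \eqref{hcon}.

For electrodynamics the outcome is restrictive. Within our class, a supermultiplet all of whose vectors are field strengths is linear. Essential nonlinearity appears together with the quadratic terms in \eqref{C}, and these same terms make the dual metric depend on the dual scalars.

The arguments of Section 2 use only the fact that $P$ is a part of a six-dimensional momentum. All the supermultiplets, and the actions \eqref{act}, therefore exist also in $d=4,5,6$, where they deform the tensor supermultiplet. The question raised in \cite{BKS} about a four-dimensional analog thus has a positive answer. Likewise, \eqref{map} reduces the questions posed there about harmonic superspace and Chern--Simons terms to the corresponding ones for the linear supermultiplet.

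We have not considered deformations with dimensionful constants, such as those of Born--Infeld type, nor non-Abelian gauge fields. It would be interesting to know whether the criterion \eqref{crit} can hold with $\kappa\neq0$ on a complete hyper-K\"ahler manifold that is not dual to linear supermultiplets. Another natural problem is to couple the Jordan supermultiplets to conformal supergravity, in which the simplest of them serves as a compensator \cite{dW}.

\begin{thebibliography}{99}
\bibitem{GH} G.W.~Gibbons, S.W.~Hawking, Phys. Lett. B78 (1978) 430.
\bibitem{KLR84} A.~Karlhede, U.~Lindstr\"om, M.~Ro\v{c}ek, Phys. Lett. B147 (1984) 297.
\bibitem{HKLR} N.J.~Hitchin, A.~Karlhede, U.~Lindstr\"om, M.~Ro\v{c}ek, Commun. Math. Phys. 108 (1987) 535.
\bibitem{IKL} E.~Ivanov, S.~Krivonos, O.~Lechtenfeld, \emph{N=4, d=1 supermultiplets from nonlinear realizations of $D(2,1;\alpha)$}, hep-th/0310299.
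\bibitem{DI1} F.~Delduc, E.~Ivanov, \emph{The common origin of linear and nonlinear chiral multiplets in N=4 mechanics}, arXiv:0706.0706.
\bibitem{DI2} F.~Delduc, E.~Ivanov, \emph{N=4 mechanics of general (4,4,0) multiplets}, arXiv:1107.1429.
\bibitem{dW} B.~de Wit, J.W.~van Holten, A.~Van Proeyen, Nucl. Phys. B184 (1981) 77.
\bibitem{KLR87} A.~Karlhede, U.~Lindstr\"om, M.~Ro\v{c}ek, Commun. Math. Phys. 108 (1987) 529.
\bibitem{GIO} A.~Galperin, E.~Ivanov, V.~Ogievetsky, Nucl. Phys. B282 (1987) 74; A.~Galperin, E.~Ivanov, V.~Ogievetsky, E.~Sokatchev, \emph{Harmonic Superspace}, Cambridge University Press, 2001.
\bibitem{LKR} U.~Lindstr\"om, B.~Kim, M.~Ro\v{c}ek, \emph{The nonlinear multiplet revisited}, hep-th/9406062.
\bibitem{BKS} S.~Bellucci, S.~Krivonos, A.~Shcherbakov, \emph{N=4, d=3 nonlinear electrodynamics}, hep-th/0606052.
\bibitem{GT} P.~Gauduchon, K.P.~Tod, J. Geom. Phys. 25 (1998) 291.
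\bibitem{Cal} D.M.J.~Calderbank, \emph{Selfdual Einstein metrics and conformal submersions}, math/0001041.
\bibitem{Bie} R.~Bielawski, \emph{Manifolds with an SU(2)-action on the tangent bundle}, math/0309301.
\bibitem{MP} S.~Marchiafava, R.~Pantilie, \emph{Twistor theory for co-CR quaternionic manifolds and related structures}, arXiv:1106.5431.
\bibitem{Hit} N.J.~Hitchin, Proc. London Math. Soc. 55 (1987) 59, Lemma 6.8.
\bibitem{AGF} L.~Alvarez-Gaum\'e, D.Z.~Freedman, Commun. Math. Phys. 80 (1981) 443.
\bibitem{dWTN} B.~de Wit, A.K.~Tollst\'en, H.~Nicolai, \emph{Locally supersymmetric D=3 non-linear sigma models}, hep-th/9208074.
\bibitem{CT} D.M.J.~Calderbank, P.~Tod, \emph{Einstein metrics, hypercomplex structures and the Toda field equation}, math/9911121.
\bibitem{Tits} J.~Tits, Indag. Math. 24 (1962) 530.
\bibitem{FK} J.~Faraut, A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.
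\bibitem{Kr} P.B.~Kronheimer, J. Diff. Geom. 32 (1990) 473.
\end{thebibliography}

\end{document}
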